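\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\tM}{\widetilde{M}}
\newcommand{\Aut}{\mathsf{Aut}}
\newcommand{\id}{\mathsf{id}}
\newcommand{\CR}{\mathrm{CR}}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{remark}
\newtheorem{Exa}[Thm]{Example}

\begin{document}

\title[CR-manifolds with prescribed stability groups]
{A short construction of CR-manifolds with prescribed stability groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short Baire category proof of the theorem of Kim and Zaitsev that
realizes increasing unions of finite groups as local stability groups of
smooth CR-manifolds, and we weaken its finite type hypothesis to positive CR
dimension.
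\end{abstract}

\maketitle

\section{Introduction}

Let $(M,p)$ be a germ of a smooth (i.e.\ $C^\infty$) real submanifold of
$\C^n$. Its {\em local stability group} $\Aut(M,p)$ is formed by the
biholomorphic germs $(\C^n,p)\to(\C^n,p)$ that map $(M,p)$ onto itself. Its
{\em local CR stability group} $\Aut_\CR(M,p)$ is formed by the germs of smooth
diffeomorphisms $(M,p)\to(M,p)$ whose differentials preserve
$T^cM:=TM\cap iTM$ and are complex linear on it. For suitably nondegenerate
real-analytic germs, $\Aut(M,p)$ is a Lie group \cite{CM,BER97,Z97}.
{\sc Kim} and {\sc Zaitsev} \cite{KZ} discovered that smooth germs behave
differently: even for a strongly pseudoconvex hypersurface, both groups can be
a countable dense subgroup of the circle. They deduced this from a general
realization theorem.

The purpose of this note is to give a simpler proof of that theorem. The
argument yields the following stronger statement. Recall that $M$ is
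{\em generic} if $T_qM+iT_qM=\C^n$ at each $q\in M$. Its {\em CR dimension}
$\dim_\C T^c_qM$ then equals $\dim_\R M-n$.

\begin{Thm}\label{main}
Let $G$ be the union of finite subgroups $G_1\subset G_2\subset\cdots$ of
$\Aut(\C^n,p)$, and let $(M,p)$ be a $G$-invariant germ of a smooth generic
submanifold of $\C^n$ whose codimension and CR dimension are positive. Then
$(M,p)$ is tangent to infinite order to a $G$-invariant germ $(\tM,p)$ of a
smooth generic submanifold of the same dimension such that
\begin{enumerate}
\item[(i)] $\Aut(\tM,p)=G$;
\item[(ii)] $\Aut_\CR(\tM,p)=\{g|_{\tM}: g\in G\}$.
\end{enumerate}
\end{Thm}

In place of positive CR dimension, \cite[Theorem~1.1]{KZ} assumes that $(M,p)$
is of {\em finite type}, i.e.\ that the sections of $T^cM$ and their iterated
brackets span $T_pM$. This forces $T^cM\ne0$, so Theorem~\ref{main} contains
that result. Neither positivity assumption can be dropped: if one of them
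fails, $\tM$ is open or totally real, and $\Aut_\CR(\tM,p)$ is uncountable.

\begin{Exa}
Let $G_k$ consist of the maps $(z,w)\mapsto(\lambda z,w)$ of $\C^2$ with
$\lambda^{k!}=1$, so that $G$ is the group of all roots of unity. Starting from
$M=\{\operatorname{Im}w=|z|^2\}$, we obtain one of the strongly pseudoconvex
examples of \cite{KZ}. We may also start from the hyperplane
$\{\operatorname{Im}w=0\}$, which is nowhere of finite type. It has a
perturbation, flat at $0$, for which both stability groups at $0$ reduce
to $G$.
\end{Exa}

The proof in \cite{KZ} first constructs ``totally rigid'' jets, using the orbit
structure of an algebraic group action and a transversality lemma. It then
perturbs $M$ twice near each point of a sequence tending to $p$, locates the
images of certain marked points by metric estimates, and concludes by unique
continuation for CR maps, which is where finite type enters. We need none of
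these steps. We take $\tM$ to be the image of a map $F\colon M\to\C^n$ that is
typical, in the sense of Baire, among the equivariant maps agreeing with the
inclusion to infinite order at $p$. A count of Taylor coefficients shows that a
CR-automorphism moves each point of a dense set within a finite orbit. By
connectedness, it then coincides with a single element of $G$.

Several ingredients are borrowed. From \cite{KZ} we keep two ideas: to make the
perturbation invariant under larger and larger groups $G_k$ as one approaches
$p$, and to choose a new jet outside the null set of jets equivalent to those
already present. The count of coefficients goes back to {\sc Poincar\'e}
\cite{P}. {\sc Forstneri\v c} \cite{F} combined it with Baire's theorem to show
that most real-analytic CR-manifolds are not algebraizable. The rigidity of
typical structures is known from the work of {\sc Burns--Shnider--Wells}
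\cite{BSW} on strongly pseudoconvex boundaries and of {\sc Sunada}
\cite[Proposition~1]{S} on Riemannian metrics. Invariant perturbations that make
different orbits CR-inequivalent were used by {\sc Saerens--Zame} \cite{SZ} and
{\sc Winkelmann} \cite{W}, who treat strongly pseudoconvex hypersurfaces by
means of Chern--Moser invariants and transversality.

No result of these papers is used below. Beyond elementary analysis, we rely on
two textbook facts. The first is Baire's theorem: in a $G_\delta$ subset of a
complete metric space, a countable union of relatively closed sets with empty
relative interior has dense complement. The second is that the image of a smooth
map $\R^a\to\R^b$ with $a<b$ has Lebesgue measure zero.

\section{Jets and CR functions}

Throughout, $m:=\dim_\R M$, so that the positivity assumptions of
Theorem~\ref{main} read $n<m<2n$. The {\em $r$-jet} $j^r_xF$ of a smooth map $F$
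at $x\in\R^m$ is identified with its Taylor polynomial of order $r$ at $x$. We
call $F$ {\em flat} at $x$ if all its jets at $x$ vanish. A {\em CR function} is
a function annihilated by the tangential $(0,1)$ vector fields. The components
of a CR-diffeomorphism are CR functions. The following lemma is well known (see
\cite[Chapter~I]{BER99}); we include its proof.

\begin{Lem}\label{cr}
Let $N\subset\C^n$ be a smooth generic submanifold of dimension $m$, and let
$q\in N$.
\begin{enumerate}
\item For every smooth CR function $u$ near $q$ in $N$ and every $r\ge0$, there
is a holomorphic polynomial $H$ of degree $\le r$ such that $u$ and $H|_N$ have
the same $r$-jet at $q$.
\item If $h$ is holomorphic in a connected open neighborhood of $q$ in $\C^n$
and $h|_N$ is flat at $q$, then $h\equiv0$.
\end{enumerate}
\end{Lem}

\begin{proof}
Write $O(d)$ for smooth functions whose derivatives of order $<d$ vanish at $0$.
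In suitable complex affine coordinates, $q=0$ and $N$ is parametrized near $0$
by
$$
\C^{m-n}\times\R^{2n-m}\ni(z,s)\mapsto(z,s+i\varphi(z,s)),
$$
where $\varphi$ is real and $O(2)$. If $Q\ne0$ is a homogeneous holomorphic
polynomial of degree $d$, then $Q(z,s)\not\equiv0$ and $Q|_N=Q(z,s)+O(d+1)$.
Applying this to the lowest order term of $h$ gives (2).

For (1), take $(0,1)$ vector fields $L_j$ on $N$ equal to
$\partial/\partial\bar z_j$ at $0$. Let $v=O(d)$ be a CR function with Taylor
term $v_d$ of degree $d$. Since $0=L_jv=\partial v_d/\partial\bar z_j+O(d)$, the
polynomial $v_d$ does not involve $\bar z$. Hence $v_d=Q(z,s)$ with $Q$
holomorphic and homogeneous of degree $d$, and the CR function $v-Q|_N$ is
$O(d+1)$. Start with $v=u$ and repeat this for $d=0,\dots,r$.
\end{proof}

Let $J$ be the real vector space of polynomial maps $\R^m\to\C^n$ of degree
$\le r$. Let $T$ be the real vector space of pairs $(H,\sigma)$ of polynomial
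maps of degree $\le r$, where $H\colon\C^n\to\C^n$ is holomorphic and
$\sigma\colon\R^m\to\R^m$ is real. Then
\begin{equation}\label{count}
\dim J-\dim T=(2n-m)\binom{m+r}{m}-2n\binom{n+r}{n}.
\end{equation}
Since $n<m<2n$, this is a polynomial in $r$ with positive leading coefficient.
We fix once and for all an $r$ for which it is positive. For $x\in\R^m$ and $F$
in the Fr\'echet space $C^\infty(\R^m,\C^n)$, put
$$
\Phi_{x,F}\colon T\to J,\qquad
\Phi_{x,F}(H,\sigma):=j^r_x(H\circ F\circ\sigma).
$$
By the chain rule, $\Phi_{x,F}(H,\sigma)$ is a polynomial expression in the
coefficients of $H$ and $\sigma$ and the derivatives of $F$ of order $\le r$ at
$\sigma(x)$. It is therefore continuous in $(F,H,\sigma)$ and smooth in
$(H,\sigma)$. As $\dim T<\dim J$, it follows that
\begin{equation}\label{null}
\Phi_{x,F}(T)\ \text{ has measure zero in } J.
\end{equation}

\section{Realization of $G$ as a CR stability group}

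Let $(M,p)$ and $G_k$ be as in Theorem~\ref{main}. We fix a generic
representative $M$ and a chart identifying it with $\R^m$, and write
$\iota\colon M\to\C^n$ for the inclusion. Jets, polynomials and balls on $M$
refer to this chart. Interiors and boundaries of subsets of $M$ are taken in
$M$. We first cut a neighborhood of $p$ into invariant layers.

\begin{Lem}\label{layers}
There exist connected open neighborhoods $U_1\supset U_2\supset\cdots$ of $p$ in
$\C^n$, compact neighborhoods $M_1\supset M_2\supset\cdots$ of $p$ in $M$ with
$M_k\subset U_k$ and $\bigcap_kM_k=\{p\}$, and a countable dense subset $A$ of
the interior of $M_1$, such that:
\begin{enumerate}
\item $G_k$ is represented by a group of biholomorphic self-maps of $U_k$
preserving $M\cap U_k$ and $M_k$;
\item each $x\in A$ is an interior point of some layer
$S_k:=M_k\setminus M_{k+1}$, and the points $g(x)$, $g\in G_k$, are distinct.
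\end{enumerate}
\end{Lem}

By the identity theorem, for $j\le k$ the action of $G_j$ on $U_k$ is the
restriction of its action on $U_j$. In particular, $S_k$ is $G_k$-invariant.

\begin{proof}
Choose representatives of the elements of $G_k$ and an open neighborhood $V$ of
$p$ so small that they obey the multiplication table of $G_k$ on $V$ and map
$M\cap V$ into $M$. Let $U_k$ be the component containing $p$ of the invariant
open set $\{z\in V: g(z)\in V \text{ for all } g\in G_k\}$. Let $M_k$ be the
union of the $G_k$-translates of a compact neighborhood of $p$ in $M\cap U_k$.
Then (1) holds. Doing this for $k=1,2,\dots$ in turn, with $V$ small enough each
time, makes both sequences decrease to $\{p\}$.

The countably many closed sets
$$
\{p\},\qquad \partial M_k,\qquad \{x\in M_k: g(x)=x\}
\qquad(k\ge1,\ g\in G_k\setminus\{\id\})
$$
have empty interior in $M$, the last ones by Lemma~\ref{cr}(2). By Baire's
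theorem, removing them from the interior of $M_1$ leaves a dense subset. Any
countable dense subset $A$ of the latter satisfies (2).
\end{proof}

Let $\X$ be the set of all $F\in C^\infty(M,\C^n)$ such that $F-\iota$ is flat
at $p$ and, for every $j\ge1$,
\begin{equation}\label{equiv}
F(M_j)\subset U_j,\qquad F\circ g=g\circ F\ \text{ on } M_j
\ \text{ for all } g\in G_j.
\end{equation}
Flatness is a closed condition. For each $j$, the first condition in
\eqref{equiv} defines an open set and the second a relatively closed subset of
it. Thus $\X$ is a $G_\delta$ subset of $C^\infty(M,\C^n)$, and Baire's theorem
applies to it. It is not empty, because $\iota\in\X$.

\begin{Prop}\label{typical}
There exists $F\in\X$ such that, for all $k\ge1$, $x\in A\cap S_k$ and
$(H,\sigma)\in T$,
$$
j^r_xF=j^r_x(H\circ F\circ\sigma)\quad\Longrightarrow\quad
\sigma(x)\in G_kx:=\{g(x):g\in G_k\}.
$$
\end{Prop}

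\begin{proof}
The set $A$ is countable and, for $x\in A\cap S_k$, the open set
$\{(H,\sigma)\in T:\sigma(x)\notin G_kx\}$ is a countable union of compact sets
$K$. By Baire's theorem it suffices to show that, for each such $x$ and $K$, the
set
$$
Z:=\{F\in\X: j^r_xF\in\Phi_{x,F}(K)\}
$$
is closed and has empty interior in $\X$. It is closed because $K$ is compact
and $\Phi_{x,F}(H,\sigma)$ is continuous in $(F,H,\sigma)$.

Let $F\in\X$. We shall change its jet at $x$ without changing $\Phi_{x,F}$ on
$K$. The compact set $C:=\{\sigma(x):(H,\sigma)\in K\}$ does not meet $G_kx$. By
Lemma~\ref{layers}(2), $x$ has an open neighborhood $B\subset S_k$ in $M$ whose
translates $g(B)$, $g\in G_k$, are disjoint from each other and from $C$. Their
union $B'$ lies in $S_k$. Take a smooth real function $\chi$ with compact
support in $B$ and equal to $1$ near $x$. For small $P\in J$, the map $F+\chi P$
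sends $B$ into $U_k$, and we can define
$$
F_P:=\begin{cases}
g\circ(F+\chi P)\circ g^{-1}&\text{on } g(B),\ g\in G_k,\\
F&\text{on } M\setminus B'.
\end{cases}
$$
By \eqref{equiv}, $F_P=F$ outside the compact set
$\bigcup_{g\in G_k}g(\operatorname{supp}\chi)\subset B'$. Hence $F_P$ is smooth,
agrees with $F$ near $C\cup\{p\}$, and tends to $F$ in $C^\infty(M,\C^n)$ as
$P\to0$. It satisfies \eqref{equiv} for $j>k$, because then
$M_j\cap B'=\emptyset$. It satisfies \eqref{equiv} for $j\le k$, because on the
$G_k$-invariant set $B'$ it takes values in $U_k\subset U_j$ and commutes with
$G_k\supset G_j$. Thus $F_P\in\X$, and
$$
j^r_xF_P=j^r_xF+P,\qquad \Phi_{x,F_P}(K)=\Phi_{x,F}(K).
$$
By \eqref{null}, $F_P\notin Z$ for almost all small $P$. So $F$ is not an
interior point of $Z$.
\end{proof}

\begin{proof}[Proof of Theorem~{\rm\ref{main}}]
Let $F$ be given by Proposition~\ref{typical}. Since $F-\iota$ is flat at $p$,
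the map $F$ embeds a small open neighborhood $\Omega\subset M_1$ of $p$ onto a
generic submanifold $\tM:=F(\Omega)$, tangent to $M$ to infinite order at $p$.
By \eqref{equiv}, the germ $(\tM,p)$ is $G$-invariant. This gives the inclusions
$\supset$ in (i) and (ii).

Conversely, let $f\in\Aut_\CR(\tM,p)$. Represent it by a CR-diffeomorphism of
$F(W)$ onto an open subset of $\tM$, where $W\subset\Omega$ is an open ball
around $p$. With $\tau:=(F|_\Omega)^{-1}\circ f\circ F$, we have
$F=f^{-1}\circ F\circ\tau$ on $W$. Let $x\in A\cap S_k\cap W$ and put
$\sigma:=j^r_x\tau$. By Lemma~\ref{cr}(1), there is a holomorphic polynomial map
$H$ of degree $\le r$ such that $H|_{\tM}$ and $f^{-1}$ have the same $r$-jet at
$F(\tau(x))$. Then $j^r_xF=j^r_x(H\circ F\circ\sigma)$, and
Proposition~\ref{typical} gives $\tau(x)=\sigma(x)\in G_kx$. Applying $F$ and
using \eqref{equiv}, we obtain
\begin{equation}\label{orbit}
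f(F(x))\in\{g(F(x)):g\in G_k\}\qquad\text{for all } x\in A\cap S_k\cap W.
\end{equation}

We next show that one element of $G$ serves for all $x$. Let
$a\in W\setminus\{p\}$, say $a\in S_k$. Choose an open ball
$V\subset W\setminus M_{k+1}$ around $a$ with $F(V)\subset U_k$. Every point of
$V$ lies in a layer $S_j$ with $j\le k$. By \eqref{orbit}, the smooth function
$$
\prod_{g\in G_k}|f\circ F-g\circ F|^2
$$
vanishes on $A\cap V$, and hence on $V$. Formal power series have no zero
divisors, so at each point of $V$ one of the factors is flat. In other words,
$V$ is covered by the finitely many relatively closed sets
$$
E_g:=\{y\in V: f\circ F-g\circ F\text{ is flat at } y\},\qquad g\in G_k.
$$
These sets are disjoint: if $y\in E_g\cap E_{g'}$, then $(g-g')|_{\tM}$ is flat
at $F(y)\in U_k$, and $g=g'$ by Lemma~\ref{cr}(2). As $V$ is connected, there is
$g_a\in G_k$ with $E_{g_a}=V$, that is, $f\circ F=g_a\circ F$ on $V$.

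If $b\in V$, then $b\in S_j$ with $j\le k$, so $g_b\in G_k$ and $b\in E_{g_b}$.
By disjointness, $g_b=g_a$. Thus $a\mapsto g_a$ is locally constant on the
punctured ball $W\setminus\{p\}$, which is connected because $m\ge2$. It
therefore takes a single value $g$, say $g\in G_l$. Since also $f(p)=p=g(p)$, we
have $f\circ F=g\circ F$ on the neighborhood $W\cap M_l$ of $p$. Hence
$f=g|_{\tM}$ as germs at $p$, which proves (ii).

Finally, let $h\in\Aut(\tM,p)$. By (ii), $h|_{\tM}=g|_{\tM}$ near $p$ for some
$g\in G$, and Lemma~\ref{cr}(2) gives $h=g$. This proves (i).
\end{proof}

\end{document}
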